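\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{condition}{Condition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sr}{\mathcal{S}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\vol}{\operatorname{vol}}

\title{\bf Asymptotic Theory of Rerandomization with Arbitrarily Small Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rerandomization accepts a treatment assignment only if its covariate imbalance is below a threshold. Lowering the threshold improves balance but leaves fewer assignments to randomize over, and eventually gives the deterministic optimal design. Existing theory for the average causal effect stops at acceptance probabilities that are polynomially small in the sample size $n$. We determine how far the threshold can be lowered, for a fixed number of covariates with a bounded density. The answer depends on the number $N$ of acceptable assignments. If $N/n\to\infty$, then for almost every realization of the covariates the difference-in-means estimator has the mean squared error that perfect balance would give, uniformly over all potential outcomes. It is also asymptotically Gaussian, uniformly over outcomes satisfying the usual regularity conditions. This allows exponentially small acceptance probabilities, and it is sharp: no design with $O(n)$ assignments has the second property. If the units are a random sample, the randomization distribution is asymptotically Gaussian if and only if $N\to\infty$, and the usual confidence interval has valid unconditional coverage for every $N$, even under the optimal design.
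\end{abstract}

\section{Introduction}

The choice between randomizing and balancing goes back to Fisher (1926) and Student (1938). Rerandomization (Morgan and Rubin 2012) interpolates between the two. It draws complete randomizations until the Mahalanobis distance between the covariate means of the two groups is at most a threshold. An infinite threshold gives complete randomization. The smallest feasible threshold gives an essentially deterministic optimal design, of the kind studied by Bertsimas et al.\ (2015), Kasy (2016) and Kallus (2018).

How close to the optimal design can one go while still basing inference on the randomization? Li, Ding and Rubin (2018) derived the asymptotic distribution of the difference-in-means estimator for a fixed threshold. They found that smaller thresholds improve precision, but warned that repeated sampling inference breaks down when too few assignments remain. Kapelner et al.\ (2021) argued that optimizing observed balance exposes the estimator to unobserved covariates; see also Banerjee et al.\ (2020) and Johansson et al.\ (2021). Wang and Li (2022, 2023) allowed the threshold to tend to zero. They require the acceptance probability to dominate a Berry--Esseen error, for which their bounds are of order $n^{-1/2}$ or larger. The optimal design has an exponentially small acceptance probability, so most of the range of thresholds has remained open.

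We treat the whole range when the covariates have a bounded density. Let $N$ be the number of acceptable assignments, out of $\binom{n}{n_1}$. Randomization-based inference is valid uniformly over potential outcomes exactly when $N/n\to\infty$ (Theorems \ref{thm:main} and \ref{thm:conv}). The critical acceptance probability is therefore $n/\binom{n}{n_1}$. Above it, even outcomes chosen by an adversary who knows the covariates cannot exploit the design. Below it, weaker guarantees survive for randomly sampled units, all the way to the optimal design (Theorem \ref{thm:few}).

Minimizing imbalance is a number partitioning problem. For random inputs, the size of the minimum is known (Borgs et al.\ 2001; Turner et al.\ 2020), and a bounded number of best partitions have Poisson statistics (Bovier and Kurkova 2006; Borgs et al.\ 2009). We use the factorial moment method of this literature for Theorem \ref{thm:few}. Theorem \ref{thm:main} needs a different argument, because it must control the acceptable assignments in all $n$ directions at once when there are only slightly more than $n$ of them.

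\section{Framework, Notation, and Existing Results}

\subsection{Covariate imbalance and acceptable assignments}

There are $n$ units, of which $n_1$ receive treatment and $n_0=n-n_1$ receive control. Put $r_z=n_z/n$ and $\sigma=\sqrt{r_1r_0}$. Unit $i$ has covariates $X_i\in\mathbb R^K$, which form the rows of a matrix $X$ and have finite population covariance matrix $S_X^2$. We code an assignment $z\in\{0,1\}^n$ by
\[
w=(z-r_1\mathbf 1)/\sigma,\qquad\text{so that}\quad \mathbf 1'w=0,\quad |w|^2=n.
\]
Let $\W$ be the set of these $\binom n{n_1}$ vectors. The Mahalanobis distance between the covariate means is
\[
M(w)=U(w)'(S_X^2)^{-1}U(w),\qquad U(w)=X'w/\sqrt n.
\]
If $\Pi$ is the orthogonal projection onto the span of $\mathbf 1$ and the columns of $X$, then $|\Pi w|^2=nM(w)/(n-1)$.

Rerandomization with threshold $a$, or ReM, draws $w$ uniformly from $\{w\in\W:M(w)\le a\}$. We write $N=N(a)$ for the size of this set, $\E_a$ for expectation over it, and $p_a=P(\chi_K^2\le a)$.

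\subsection{Potential outcomes and finite population quantities}

Unit $i$ has potential outcomes $Y_i(1)$ and $Y_i(0)$. The estimand is $\tau=n^{-1}\sum_i\{Y_i(1)-Y_i(0)\}$, and $\hat\tau$ is the difference between the observed group means. With $u_i=r_0Y_i(1)+r_1Y_i(0)$,
\[
\sqrt n(\hat\tau-\tau)=u'w/(\sigma\sqrt n).
\]
Under complete randomization this has variance $V_{\tau\tau}=S_u^2/\sigma^2$, where $S_u^2$ is the finite population variance of the $u_i$. We always assume $V_{\tau\tau}>0$. Let $R^2$ be the squared multiple correlation of $u$ with the covariates, and let $e=(I-\Pi)u$. Splitting $u$ into $e$ and $\Pi u$ gives
\begin{equation}\label{eq:dec}
\frac{\sqrt n(\hat\tau-\tau)}{\sqrt{V_{\tau\tau}}}=\sqrt{\frac{n-1}{n}(1-R^2)}\;y'w+\Delta(w),\qquad |\Delta(w)|\le\sqrt{M(w)},
\end{equation}
where $y=e/|e|$. The first term is zero if $e=0$.

\subsection{Repeated sampling inference with a fixed threshold}

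For fixed $a$, Li, Ding and Rubin (2018) showed that the left side of \eqref{eq:dec} is asymptotically distributed as
\[
\sqrt{1-R^2}\,\varepsilon_0+\sqrt{R^2}\,L_{K,a}.
\]
Here $\varepsilon_0$ is standard Gaussian, and $L_{K,a}$ is an independent truncated Gaussian coordinate with $|L_{K,a}|\le\sqrt a$. The remaining case is $a\to0$. Their formula then suggests a Gaussian limit with variance $1-R^2$, which is the precision of regression adjustment (Lin 2013).

\section{Rerandomization with many acceptable assignments}

\subsection{A condition on the covariates}

\begin{condition}\label{c1}
The dimension $K$ is fixed, and $r_1$ has a limit in $(0,1)$. The covariates are $X_i=x_i+\nu_i$. Here $x_1,x_2,\ldots$ is a bounded deterministic sequence whose finite population covariance matrix converges, and the $\nu_i$ are i.i.d.\ with a bounded density and finite second moment.
\end{condition}

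Taking $x_i=0$ gives sampled continuous covariates. For arbitrary bounded covariates, an investigator can enforce the density requirement by adding noise of small fixed variance, in which case $R^2$ refers to the perturbed covariates. Section \ref{sec:ex} shows that some condition of this kind is necessary.

The condition serves only to exclude a null set of covariate sequences. In this section the covariates and potential outcomes are held fixed, and probabilities refer to the assignment. Thresholds and potential outcomes may depend on $n$ and on the covariates in any way.

\subsection{The distribution of the assignment vector}

Let $b=(b_1,\ldots,b_n)'$ have independent entries, equal to $r_0/\sigma$ with probability $r_1$ and to $-r_1/\sigma$ with probability $r_0$. This is the analogue of $w$ under independent coin tosses.

\begin{proposition}\label{prop}
Under Condition \ref{c1}, almost every covariate sequence has the following property. For all thresholds $a\to0$, we have $N(a)/n\to\infty$ if and only if $p_a\binom n{n_1}/n\to\infty$. In that case $N(a)\sim p_a\binom n{n_1}$, and
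\begin{itemize}
\item[(i)] $\|\E_a(ww')-(I-\Pi)\|_{\rm op}\to0$;
\item[(ii)] for every $\ell>0$, $\displaystyle\sup_{\Pi y=0,\ |y|\le\ell}\big|\E_ae^{\ii y'w}-\E e^{\ii y'b}\big|\to0$.
\end{itemize}
\end{proposition}

Thus the design removes the imbalance along the covariates and behaves like coin tossing in every orthogonal direction. In particular, the largest eigenvalue of $\E_a(ww')$, which is Efron's (1971) measure of accidental bias, tends to $1$, as it does under complete randomization.

The proof has two stages. When $N$ exceeds a large power of $n$, Fourier analysis and a second moment calculation suffice. To descend from there to $N$ of order $n$, we show that the acceptable assignments have no approximate linear relations of length up to a constant times $n$. A tiny Gaussian perturbation of the covariates then selects among them almost independently, up to moments of order proportional to $n$. The resulting tail bounds survive both a union bound over directions and a change of measure to any bounded density.

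\subsection{Asymptotic sampling distribution and mean squared error}

\begin{theorem}\label{thm:main}
Under Condition \ref{c1}, almost every covariate sequence has the following property. For all thresholds with $a\to0$ and $N(a)/n\to\infty$:
\begin{itemize}
\item[(i)] with the supremum taken over all potential outcomes,
\[
\sup\left|\frac{n\,\E_a(\hat\tau-\tau)^2}{V_{\tau\tau}}-(1-R^2)\right|\to0;
\]
\item[(ii)] for every sequence of potential outcomes with $\limsup R^2<1$ and $\max_ie_i^2/|e|^2\to0$,
\[
\frac{\sqrt n(\hat\tau-\tau)}{\sqrt{V_{\tau\tau}(1-R^2)}}\ \stackrel{d}{\longrightarrow}\ \mathcal N(0,1)\qquad\text{under ReM}.
\]
\end{itemize}
\end{theorem}

The exceptional null set does not depend on the outcomes. Hence the convergence in (ii) is uniform over any class of outcomes in which its two conditions hold uniformly. Part (i) needs no condition on the outcomes.

\subsection{Necessity of the condition $N/n\to\infty$}

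The next result applies to every design, that is, to every distribution on $\W$.

\begin{theorem}\label{thm:conv}
Fix any covariates and any design, with $n\ge4(K+1)$.
\begin{itemize}
\item[(i)] Let $\pi_0$ be the total probability of any set of at most $n/4$ assignments. There are outcomes $Y_i(1)=Y_i(0)\in[-1,1]$ with $R^2=0$, $|e|^2\ge n/2$ and $P(\hat\tau=\tau)\ge\pi_0$.
\item[(ii)] If the design uses at most $N$ assignments, there are outcomes with $n\E(\hat\tau-\tau)^2/V_{\tau\tau}\ge(n-1)/N$.
\end{itemize}
\end{theorem}

If a design uses $N=O(n)$ assignments, we can take $\pi_0$ bounded away from zero. The outcomes in (i) then satisfy the conditions of Theorem \ref{thm:main}(ii), but $\hat\tau$ has an atom that does not vanish. So the uniform Gaussian limit holds under ReM if and only if $N/n\to\infty$. Moreover, up to constants, no design of the same size has a smaller worst-case error than ReM.

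\begin{corollary}\label{cor:mse}
Under Condition \ref{c1}, for almost every covariate sequence and all thresholds with $a\to0$ and $N\ge1$, the supremum of $n\E_a(\hat\tau-\tau)^2/V_{\tau\tau}$ over all potential outcomes has exact order $1+n/N$.
\end{corollary}

\subsection{Sampling variance estimation and confidence intervals}

Let $s_z^2$ be the residual variance from the least squares regression of the observed outcome on $(1,X_i)$ in arm $z$. The interval of Li, Ding and Rubin (2018), in the limit $a\to0$, is
\begin{equation}\label{eq:ci}
\hat\tau\pm z_{1-\alpha/2}\sqrt{\hat V/n},\qquad \hat V=s_1^2/r_1+s_0^2/r_0 .
\end{equation}
Let $S^2_{\tau\setminus X}$ be the finite population residual variance of the individual effects after linear projection on the covariates.

\begin{condition}\label{c2}
The finite population covariance matrix of $(Y(1),Y(0),X)$ converges, $V_{\tau\tau}(1-R^2)$ has a positive limit, and $\max_i|Y_i(z)-\bar Y(z)|^2/n\to0$ for $z=0,1$.
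\end{condition}

\begin{corollary}\label{cor:ci}
In the setting of Theorem \ref{thm:main}, for all outcomes satisfying Condition \ref{c2},
\[
\hat V=V_{\tau\tau}(1-R^2)+S^2_{\tau\setminus X}+o_p(1).
\]
The limiting coverage of \eqref{eq:ci} is at least $1-\alpha$, with equality if $S^2_{\tau\setminus X}\to0$.
\end{corollary}

\subsection{Best-choice rerandomization}

A common variant draws $T$ independent complete randomizations and keeps the one with the smallest $M$, breaking ties at random. Wang and Li (2023) asked how large $T$ can be, and proved validity when $T$ times the Berry--Esseen error tends to zero. Under Condition \ref{c1} the answer is as follows.

\begin{corollary}\label{cor:best}
Assume Condition \ref{c1} and $T\to\infty$. If $T=o\{\binom n{n_1}/n\}$, then for almost every covariate sequence the conclusions of Theorem \ref{thm:main}(ii) and Corollary \ref{cor:ci} hold for best-choice rerandomization. Otherwise the conclusion of Theorem \ref{thm:main}(ii) fails for some bounded outcomes.
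\end{corollary}

\section{Rerandomization with few acceptable assignments}

The outcomes in Theorem \ref{thm:conv} are tailored to the design. When the units are sampled, the outcomes may depend nonlinearly on the covariates but cannot be tailored in this way, and fewer assignments suffice.

Consider ReM that accepts the assignments attaining the $J$ smallest values of $M$. Almost surely the only ties are between $w$ and $-w$ when $n_1=n_0$. Thus $N=J$ for unequal groups and $N=2J$ for equal groups. The case $J=1$ is the optimal design.

\begin{theorem}\label{thm:few}
Let $(X_i,Y_i(1),Y_i(0))$ be i.i.d.\ with finite second moments, and assume Condition \ref{c1} with $x_i=0$. Suppose that the almost sure limit $V_*$ of $V_{\tau\tau}(1-R^2)$ is positive. Let $J=J_n\ge1$ be deterministic, with $J/\binom n{n_1}\to0$.
\begin{itemize}
\item[(i)] If $J$ is fixed, the values of $\sqrt n(\hat\tau-\tau)$ at the $J$ best assignments converge jointly to $J$ independent $\mathcal N(0,V_*)$ variables. When $n_1=n_0$, we take from each pair $\pm w$ the assignment that treats unit $1$.
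\item[(ii)] The distribution of $\sqrt n(\hat\tau-\tau)$ given the sample converges weakly in probability to $\mathcal N(0,V_*)$ if and only if $J\to\infty$.
\item[(iii)] For every such sequence $J$, including $J=1$, the limiting coverage of \eqref{eq:ci}, over both sampling and assignment, is at least $1-\alpha$.
\end{itemize}
\end{theorem}

The optimal design therefore supports the usual interval without an outcome model. It gains no first-order precision over designs with $N/n\to\infty$, and it gives up their conditional and worst-case guarantees.

\section{An example with nearly discrete covariates}\label{sec:ex}

For arbitrary fixed covariates, even exponentially many acceptable assignments are not enough. Let $K=1$, $n\equiv2\pmod4$ and $n_1=n_0$, so that $w\in\{\pm1\}^n$. Let $s_i=1$ on the first half of the units and $s_i=-1$ on the second half. Put
\[
t_i=(-1)^i,\qquad X_i=s_i+8t_i/n,\qquad Y_i(1)=Y_i(0)=t_i .
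\]
Accept $w$ when $|X'w|\le1$. This is ReM with $a=1/(nS_X^2)$, so $p_a$ has order $n^{-1/2}$.

Each half has odd size, so $|s'w|\ge2$ for every $w\in\W$. Acceptance therefore forces $|t'w|\ge n/8$, that is, $|\hat\tau-\tau|\ge1/4$. Every $w$ with $s'w=-2$ and $|t'w-n/4|\le n/8$ is acceptable, and there are exponentially many of these. The estimator is nevertheless inconsistent. So the polynomial range of Wang and Li (2022) cannot be removed without a condition on the covariates.

\section{Conclusions, Connections and Open Questions}

For covariates with a bounded density, rerandomization attains the precision of perfect balance without any first-order loss of robustness, provided it keeps many more assignments than there are units. The Gram--Schmidt walk design (Harshaw et al.\ 2024) reconciles balance and robustness through a specially constructed distribution. Our results show that the uniform distribution on the best-balanced assignments also does so.

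The results have three limitations. The dimension $K$ is fixed. The constants in the proofs are too large to give finite sample guidance. We also do not address how to sample from extremely small acceptance sets, which is a computational problem. Finally, when $N/n$ has a finite limit, Corollary \ref{cor:mse} gives the order of the worst-case error but not its constant.

\section*{Appendix}

\subsection*{A.1\quad Notation and preliminary bounds}

We write $c$ and $C$ for positive constants that do not depend on $n$ and may change from line to line. Inequalities are asserted for large $n$, and ``eventually'' means almost surely for all large $n$.

A linear change of covariates does not affect $M$, so we assume $S_X^2\to I_K$. Let $\tilde X_i=X_i-\bar X$. By the strong law, $\max_i|\tilde X_i|^2/n\to0$ almost surely, and there is a constant $C_X$ such that eventually
\begin{equation}\label{eq:lln}
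\sum_i|X_i|^2\le C_Xn,\qquad \frac1n\sum_{i:\,|\tilde X_i|\le C_X}(1,\tilde X_i')'(1,\tilde X_i')\succeq\tfrac12I_{K+1}.
\end{equation}
Each $X_i$ has density at most a constant $D$. The function $\kappa(\xi)=|\E e^{\ii\xi'X_i}|$ does not depend on $i$. It is square integrable, and bounded away from $1$ outside every neighborhood of $0$.

Let $\E_0$ denote the average over $w\in\W$. Sampling without replacement gives negatively associated indicators (Joag-Dev and Proschan 1983). Hence $\E_0e^{v'w}\le\prod_i\E e^{v_ib_i}$ when the entries of $v$ have one sign. The Cauchy--Schwarz inequality and Hoeffding's lemma then give
\begin{equation}\label{eq:subg}
\E_0e^{v'w}\le e^{C|v|^2}\qquad(v\in\mathbb R^n).
\end{equation}
Since $n_1$ is the mode of the relevant binomial distribution, we also have
\begin{equation}\label{eq:mode}
P(b=w)\ge\{(n+1)|\W|\}^{-1}\qquad(w\in\W).
\end{equation}

Let $B_\rho$ be the centered ball of radius $\rho$ in $\mathbb R^K$, and define
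\[
\Sr_\rho=\{w\in\W:U(w)\in B_\rho\},\quad \lambda_\rho=|\W|(2\pi)^{-K/2}\vol(B_\rho),\quad A_\rho(g)=\frac1{\lambda_\rho}\sum_{w\in\Sr_\rho}g(w).
\]
The \emph{grid} consists of the radii $\rho=(1+1/n)^{-l}$, $l=0,1,\ldots$, with $\lambda_\rho\ge n$. It has at most $Cn^2$ points. Let $\W^\circ=\W$ if $n_1\ne n_0$, and let $\W^\circ=\{w\in\W:w_1>0\}$ if $n_1=n_0$. Distinct elements of $\W^\circ$ are never negatives of each other.

\begin{lemma}\label{l:dens}
(a) If $W=(w_1,\ldots,w_k)$ has smallest singular value at least $s>0$, then $(U(w_1),\ldots,U(w_k))$ has joint density at most $\{D(n/s)^K\}^k$.

(b) If $w,\tilde w\in\W$ and $\tilde w\ne\pm w$, then $(w,\tilde w)$ has smallest singular value at least $1/n$, and $M(w)\ne M(\tilde w)$ almost surely.
\end{lemma}

\begin{proof}
(a) By the Cauchy--Binet formula, some $k$ rows of $W$ have determinant at least $(s/\sqrt n)^k$ in absolute value. Condition on the covariates of the other units and change variables.

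(b) The squared singular values are $|w\pm\tilde w|^2/2$, and $n\sigma(w\pm\tilde w)$ are nonzero integer vectors. The difference $M(w)-M(\tilde w)$ is a rational function of $X$. It is nonzero when one column of $X$ is $w$ and the others are linearly independent and orthogonal to $\mathbf 1,w,\tilde w$.
\end{proof}

\subsection*{A.2\quad Acceptance sets of large polynomial size}

In this subsection $y$ ranges over unit vectors with $\Pi y=0$, and $\mu_j(y)=\E(y'b)^j$. The first lemma uses the integral representation of Erd\H{o}s and R\'enyi (1959).

\begin{lemma}\label{l:four}
There is a constant $\epsilon>0$ such that almost surely, for every $j\ge0$,
\[
\sup_y\int_{|\xi|\le\epsilon\sqrt n}\Big|\E_0\{(y'w)^je^{\ii\xi'U(w)}\}-\mu_j(y)e^{-|\xi|^2/2}\Big|\,d\xi\to0 .
\]
\end{lemma}

\begin{proof}
Let $\phi(\zeta)=\E e^{\zeta b_1}$. Choose $t_0\in(0,1)$ so that $\log\phi$ is analytic and bounded on $|\zeta|\le3t_0$, uniformly in $n$. Given $\sum_ib_i=0$, the vector $b$ is uniform on $\W$. So for complex $|t|\le t_0$,
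\[
\E_0e^{ty'w+\ii\xi'U(w)}=\frac{I(t,\xi)}{I(0,0)},\qquad I(t,\xi)=\int_{|s|\le\pi\sigma\sqrt n}\prod_i\phi(ty_i+\ii\theta_i)\,ds,
\]
where $\theta_i=(s+\xi'\tilde X_i)/\sqrt n$.

For real $x$ and $\theta$,
\[
|\phi(x+\ii\theta)|^2=\phi(x)^2-4\sigma^2e^{x(r_0-r_1)/\sigma}\sin^2(\theta/2\sigma).
\]
Since $\sin^2(\alpha+\beta)\ge\frac12\sin^2\alpha-\beta^2$, it follows that
\[
|\phi(ty_i+\ii\theta_i)|\le\exp\{Cy_i^2-c\sin^2(\theta_i/2\sigma)\}.
\]
Choose $\epsilon$ with $\epsilon C_X\le\pi\sigma/2$. If $|\xi|\le\epsilon\sqrt n$ and $|\tilde X_i|\le C_X$, then $|\theta_i/2\sigma|\le3\pi/4$. By \eqref{eq:lln}, the integrand is therefore at most $Ce^{-c(s^2+|\xi|^2)}$ in modulus.

For bounded $(s,\xi)$ we have $\max_i|\theta_i|\to0$, $\sum_i\theta_i^2=s^2+|\xi|^2+o(1)$ and $\sum_iy_i\theta_i=0$. Since $(\log\phi)''(0)=1$,
\[
\log\phi(\alpha+\beta)=\log\phi(\alpha)+\log\phi(\beta)+\alpha\beta+O\{|\alpha\beta|(|\alpha|+|\beta|)\}
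\]
for $|\alpha|,|\beta|\le t_0$. Take $\alpha=ty_i$ and $\beta=\ii\theta_i$, and sum over $i$. The errors total $O(\max_i|\theta_i|)$. So the integrand equals $e^{-(s^2+|\xi|^2)/2}\prod_i\phi(ty_i)+o(1)$, uniformly in $y$ and $t$.

Dominated convergence now gives $I(0,0)\to\sqrt{2\pi}$ and
\[
\sup_{y,\,|t|\le t_0}\int_{|\xi|\le\epsilon\sqrt n}\Big|\E_0e^{ty'w+\ii\xi'U(w)}-e^{-|\xi|^2/2}\,\E e^{ty'b}\Big|\,d\xi\to0.
\]
Cauchy's formula for the $j$th derivative at $t=0$ completes the proof.
\end{proof}

\begin{lemma}\label{l:large}
Fix an integer $q\ge2$ and let $\omega=q+K+5$. Almost surely,
\[
A_\rho\{(y'w)^j\}=\mu_j(y)+O(\rho^2)+o(1),
\]
uniformly over $y$, over $0\le j\le q$, and over grid radii with $\lambda_\rho\ge n^\omega$.
\end{lemma}

\begin{proof}
Let $\chi_\rho$ be the characteristic function of the uniform distribution on $B_\rho$. It is real and even, with $|\chi_\rho|\le1$ and $|1-\chi_\rho(\xi)|\le\rho^2|\xi|^2$. Write $1_{B_\rho}/\vol(B_\rho)=\psi_{\rm lo}+\psi_{\rm hi}$, where
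\[
\psi_{\rm lo}(x)=(2\pi)^{-K}\int_{|\xi|\le\epsilon\sqrt n}\chi_\rho(\xi)e^{\ii\xi'x}\,d\xi,\qquad|\psi_{\rm lo}|\le Cn^{K/2}.
\]
Then $A_\rho(g)=(2\pi)^{K/2}\E_0\{g(w)(\psi_{\rm lo}+\psi_{\rm hi})(U(w))\}$. By Lemma \ref{l:four}, the contribution of $\psi_{\rm lo}$ for $g=(y'w)^j$ is $\mu_j(y)+O(\rho^2)+o(1)$.

For every $y$, the contribution of $\psi_{\rm hi}$ is at most $C|\Xi|$, where $\Xi=\E_0\{\psi_{\rm hi}(U(w))w^{\otimes j}\}$ and the norm is Euclidean. Taking expectations over the covariates,
\[
\E|\Xi|^2\le\frac{n^q}{|\W|^2}\sum_{w,\tilde w}\big|\E\,\psi_{\rm hi}(U(w))\psi_{\rm hi}(U(\tilde w))\big| .
\]
We distinguish three kinds of pairs.

First, if $\tilde w=\pm w$, Lemma \ref{l:dens} bounds the summand by $Cn^K/\vol(B_\rho)$.

Second, consider the other pairs with $|w'\tilde w|>c_1n$, for a small constant $c_1$. Lemma \ref{l:dens} bounds the summand by $Cn^{4K}$. By \eqref{eq:subg}, these pairs form a fraction at most $e^{-cn}$ of all pairs.

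Third, if $|w'\tilde w|\le c_1n$, then at least $cn$ units are treated under both assignments, and at least $cn$ are treated only under $w$. The joint characteristic function of $(U(w),U(\tilde w))$ at $(\xi,\tilde\xi)$ is then at most $\kappa(\zeta_1)^{cn}\kappa(\zeta_2)^{cn}$ in modulus, where
\[
\zeta_1=\frac{r_0\xi+r_0\tilde\xi}{\sigma\sqrt n},\qquad \zeta_2=\frac{r_0\xi-r_1\tilde\xi}{\sigma\sqrt n}.
\]
The Fourier transform of $\psi_{\rm hi}$ is bounded by $1$ and vanishes on $|\xi|\le\epsilon\sqrt n$. Outside that ball, $\max(|\zeta_1|,|\zeta_2|)\ge c\epsilon$. Parseval's identity and the square integrability of $\kappa$ bound the summand by $Cn^Ke^{-cn}$.

Altogether, $\E|\Xi|^2\le Cn^q(n^K/\lambda_\rho+e^{-cn})\le Cn^{-5}$. Markov's inequality, a union bound over the grid and the Borel--Cantelli lemma show that eventually $|\Xi|\le n^{-1/4}$ for all the radii concerned.
\end{proof}

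\subsection*{A.3\quad Acceptance sets of size close to $n$}

Call a tuple $(w_1,\ldots,w_k)$ \emph{$\epsilon$-independent} if $|\sum_jv_jw_j|\ge\epsilon\max_j|v_j|$ for all real $v$. Its smallest singular value is then at least $\epsilon/\sqrt k$. Call a subset of $\W^\circ$ \emph{$(k,\epsilon)$-regular} if every tuple of at most $k$ distinct elements of it is $\epsilon$-independent.

The next proof combines a net with a small ball estimate, in the spirit of Odlyzko (1988) and Rudelson and Vershynin (2008). It uses the Kolmogorov--Rogozin inequality (Rogozin 1961). Suppose that $Z_1,\ldots,Z_k$ are independent and that $Z_j$ puts mass at most $q_j$ on every closed interval of length $h$. Then their sum puts mass at most $C\{\sum_j(1-q_j)\}^{-1/2}$ on every such interval, where $C$ is absolute.

\begin{lemma}\label{l:reg}
For every $\omega'>0$ there is $c_*>0$ with the following property. If $\Lambda=\Lambda_n$ is deterministic and $\lambda_\Lambda\le n^{\omega'}$, then eventually $\Sr_\Lambda\cap\W^\circ$ is $(c_*n,n^{-7})$-regular.
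\end{lemma}

\begin{proof}
Put
\[
(k_0,\epsilon_0)=(2,n^{-1}),\qquad(k_1,\epsilon_1)=(\lfloor\sqrt n\rfloor,n^{-4}),\qquad(k_2,\epsilon_2)=(\lfloor c_*n\rfloor,n^{-7}).
\]
By Lemma \ref{l:dens}(b), the set is $(k_0,\epsilon_0)$-regular. For $l=1,2$, we bound the probability that it is $(k_{l-1},\epsilon_{l-1})$-regular but not $(k_l,\epsilon_l)$-regular.

On this event take a shortest tuple that is not $\epsilon_l$-independent, of length $k+1\le k_l$. After reordering and scaling,
\[
\Big|w_{k+1}-\sum_{j\le k}v_jw_j\Big|<\epsilon_l,\qquad |v_j|\le1,
\]
and $(w_1,\ldots,w_k)$ is $\epsilon_l$-independent. Deleting the terms with $|v_j|\le10\epsilon_l$ raises the norm to at most $\epsilon_l(1+10n^{3/2})<\epsilon_{l-1}$. So at least $k_{l-1}$ of the $|v_j|$ exceed $10\epsilon_l$.

Round each $v_j$ toward zero to a multiple $\tilde v_j$ of $\epsilon_l/n^2$. There are at most $n^{10k}$ possible vectors $\tilde v$, and at least $k_{l-1}$ entries of $\tilde v$ exceed $9\epsilon_l$ in absolute value. Moreover,
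\begin{equation}\label{eq:rows}
\text{every coordinate of }\sum_{j\le k}\tilde v_jw_j\text{ is within }2\epsilon_l\text{ of }r_0/\sigma\text{ or }-r_1/\sigma .
\end{equation}

Fix such a $\tilde v$. Let $\vartheta_l$ be the probability that $\sum_{j\le k}\tilde v_jb_j$ lies in these two intervals, each of length $4\epsilon_l$. Changing $b_j$ at one of the large entries moves the sum by at least $18\epsilon_l$.

For $l=1$, vary two such $b_j$ with the others fixed. The sum takes three values with gaps at least $18\epsilon_l$, one of which misses both intervals. So $\vartheta_1\le1-\min(r_1,r_0)^2$. For $l=2$, the Kolmogorov--Rogozin inequality gives $\vartheta_2\le Cn^{-1/4}$.

By \eqref{eq:mode}, at most $\{(n+1)|\W|\}^k\vartheta_l^n$ tuples satisfy \eqref{eq:rows}. By Lemma \ref{l:dens}(a) with $s=n^{-8}$, each $\epsilon_l$-independent tuple lies in $\Sr_\Lambda$ with probability at most $\{Dn^{9K}\vol(B_\Lambda)\}^k$. The probability in question is therefore at most
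\[
\sum_{k<k_l}n^{(\omega'+9K+12)k}\,\big(\max_{\tilde v}\vartheta_l\big)^n .
\]
For $l=1$ this is at most $e^{-cn}$. For $l=2$ and $c_*\le1/\{8(\omega'+9K+12)\}$, it is at most $n^{1+n/8}(Cn^{-1/4})^n$. Both bounds are summable.
\end{proof}

Elementary symmetric polynomials are a standard tool under limited independence (Schmidt et al.\ 1995; Gopalan and Yehudayoff 2014), and Pisier (2000) proved moment bounds when products over distinct indices have mean zero. We need the following inequality of Bernstein type.

\begin{lemma}\label{l:sym}
Let $(f_i)$ be finitely many real numbers with $|f_i|\le\beta$, and let $m$ be even. Put
\[
S_1=\sum_if_i,\qquad S_2=\sum_if_i^2,\qquad\Theta=4m\beta+4\sqrt{mS_2}.
\]
Let $F_m$ be the sum of $f_{i_1}\cdots f_{i_m}$ over ordered tuples of distinct indices. Then
\[
(S_1/2)^m\le F_m+(4\Theta)^m .
\]
\end{lemma}

\begin{proof}
We may assume $\beta>0$ and $S_1\ge0$.

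First suppose that $S_1\ge\Theta$. For an index set $I$, let $F_k^I$ be the corresponding sum over $k$-tuples avoiding $I$, with $F_0^I=1$. We show by induction on $k$ that
\[
F_k^I\ge(S_1/2)F_{k-1}^I>0\qquad\text{whenever }k\ge1\text{ and }|I|+k\le m.
\]
For $k=1$ we have $F_1^I\ge S_1-m\beta\ge3S_1/4$. Now let $|I|+k+1\le m$. For $i\notin I$, the induction hypothesis gives
\[
F_k^I=F_k^{I\cup\{i\}}+kf_iF_{k-1}^{I\cup\{i\}}\ge(S_1/4)F_{k-1}^{I\cup\{i\}}.
\]
Hence
\[
F_{k+1}^I=F_1^IF_k^I-k\sum_{i\notin I}f_i^2F_{k-1}^{I\cup\{i\}}\ge\Big(\frac{3S_1}4-\frac{4mS_2}{S_1}\Big)F_k^I\ge\frac{S_1}2F_k^I .
\]
This completes the induction, and taking $I$ empty gives $F_m\ge(S_1/2)^m$.

Now suppose that $S_1<\Theta$. The number $F_m/m!$ is the coefficient of $t^m$ in $\prod_i(1+tf_i)$. For complex $t$, this product has modulus at most $\exp(|t|S_1+|t|^2S_2/2)$. Cauchy's estimate on $|t|=m/\Theta$ gives $|F_m|\le(e^{33/32}\Theta)^m\le(3\Theta)^m$. The claim follows from $2^{-m}+3^m\le4^m$.
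\end{proof}

The next lemma is the central step.

\begin{lemma}\label{l:thin}
Fix $\omega\ge2$ and $C_0\ge1$. Let $\rho_*$ be the smallest grid radius with $\lambda_{\rho_*}\ge n^\omega$. For each $n$ and each grid radius $\rho\le\rho_*$, suppose we are given deterministic families of at most $C_0^n$ real functions $g$ and at most $C_0^n$ functions $h\ge0$ on $\W$, such that
\[
|g|\le1,\qquad(\E_0h^{2j})^{1/2}\le\theta_h\,j!\,C_0^j\quad(j\ge1).
\]
Then there is a constant $C$ such that eventually, for all these $\rho$, $g$ and $h$,
\[
|A_\rho(g)-A_{\rho_*}(g)|\le C\sqrt{n/\lambda_\rho},\qquad A_\rho(h)+A_{\rho_*}(h)\le C(\theta_h+n/\lambda_\rho).
\]
\end{lemma}

\begin{proof}
If $n_1=n_0$, replace $g(w)$ by $g(w)+g(-w)$, and likewise $h$. This changes only constants, so we may restrict the sums defining $A_\rho$ to $\W^\circ$.

Put $\delta=n^{9K+\omega+9}\rho_*$ and $\Lambda=2n\delta$. Then $\delta\to0$, and $\lambda_{2\Lambda}\le n^{\omega'}$ for a constant $\omega'$. Take $c_*$ from Lemma \ref{l:reg} for the radius $2\Lambda$; we may decrease it below. Let $m$ be an even integer in $[c_*n/2,c_*n]$.

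\smallskip
\emph{Step 1: Gaussian covariates.} Under an auxiliary law $\Q$, let $X=X_0+\delta G$. Here $X_0$ and $G$ are independent, with i.i.d.\ $\mathcal N(0,1-\delta^2)$ and $\mathcal N(0,1)$ entries respectively. Define
\[
\mathcal T=\{w\in\W^\circ:|X_0'w|/\sqrt n\le\Lambda\}.
\]
Let $\Omega$ be the event that $\mathcal T$ is $(m,n^{-7})$-regular. Both $\mathcal T$ and $\Omega$ depend only on $X_0$. Let $\tilde A_\rho$ be $A_\rho$ with the sum restricted to $\mathcal T$, and write $\|Z\|=(\E_\Q|Z|^m1_\Omega)^{1/m}$.

Call a tuple \emph{good} if it is $n^{-7}$-independent. We claim that, for $k\le m$, any radius $\rho$ and any nonnegative functions $h_j$,
\begin{equation}\label{eq:tuples}
\sum_{\text{good }(w_1,\ldots,w_k)}\Q(w_1,\ldots,w_k\in\Sr_\rho)\prod_jh_j(w_j)\le\prod_j\big\{C\lambda_\rho(\E_0h_j^2)^{1/2}\big\}.
\end{equation}
Let $\sqrt n\,d_j$ be the distance from $w_j$ to the span of its predecessors. For a good tuple, $d_j\ge n^{-8}$. Bounding the Gaussian density by its maximum, the probability in \eqref{eq:tuples} is at most $(\lambda_\rho/|\W|)^k\prod_jd_j^{-K}$.

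Fix the predecessors of $w_j$. If $d_j<1/2$, then $v'w_j\ge\sqrt{3n}/4$ for some $v$ in a $1/2$-net of the unit sphere of their span. The net has at most $5^m$ points. By \eqref{eq:subg}, this happens for a fraction at most $e^{-cn}$ of the $w_j$, provided $c_*$ is small. Hence $\E_0(d_j^{-2K}1\{d_j\ge n^{-8}\})\le C$. Summing over $w_k,w_{k-1},\ldots,w_1$ in turn and using the Cauchy--Schwarz inequality proves \eqref{eq:tuples}.

\smallskip
\emph{Step 2: nonnegative functions.} Expand $\{\lambda_\rho\tilde A_\rho(h)\}^m$, and group the terms by the partition of $\{1,\ldots,m\}$ that records equal assignments. On $\Omega$, the distinct assignments in each term form a good tuple. With $\mu=C\lambda_\rho\theta_h$, \eqref{eq:tuples} and the exponential formula give
\[
\|\lambda_\rho\tilde A_\rho(h)\|^m\le\sum_{\text{partitions}}\ \prod_{\text{blocks }I}\mu\,|I|!\,C_0^{|I|}=m!\,[t^m]\exp\Big(\frac{\mu C_0t}{1-C_0t}\Big),
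\]
where $[t^m]$ extracts a coefficient. All coefficients are nonnegative. Evaluating at $t=m/\{2C_0(\mu+m)\}$ bounds the right side by $\{2eC_0(\mu+m)\}^m$. Thus
\begin{equation}\label{eq:pos}
\|\tilde A_\rho(h)\|\le C(\theta_h+n/\lambda_\rho),\qquad\text{and in particular}\quad\|\tilde A_\rho(1)\|\le C .
\end{equation}
The same bounds hold with $\rho_*$ in place of $\rho$.

\smallskip
\emph{Step 3: bounded functions.} Let $\psi=1_{B_\rho}/\lambda_\rho-1_{B_{\rho_*}}/\lambda_{\rho_*}$. Apply Lemma \ref{l:sym} to $f_w=g(w)\psi(U(w))$, $w\in\mathcal T$. Then
\[
S_1=\tilde A_\rho(g)-\tilde A_{\rho_*}(g),\qquad \beta=1/\lambda_\rho,\qquad S_2\le\{\tilde A_\rho(1)+\tilde A_{\rho_*}(1)\}/\lambda_\rho .
\]
By \eqref{eq:pos}, $\|\Theta\|\le C\sqrt{n/\lambda_\rho}$.

To bound $F_m$, note that $\int\psi=0$ and $\int|x|\,|\psi(x)|\,dx\le C\rho_*/|\W|$. Let $\gamma_\eta$ be the $\mathcal N(0,\eta^2I_K)$ density, with $\eta=\delta n^{-8}$. Its gradient is bounded by $C\eta^{-K-1}$, so
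\[
\sup|\psi*\gamma_\eta|\le C\eta^{-K-1}\rho_*/|\W|.
\]
For a good $m$-tuple $W$, the vector $(U(w_j))_{j\le m}$ is Gaussian given $X_0$, with covariance
\[
\delta^2(W'W/n)\otimes I_K\succeq\eta^2I_{mK}.
\]
It is therefore distributed as the sum of $m$ independent blocks with density $\gamma_\eta$ and an independent remainder. Conditioning on the remainder gives
\[
\Big|\E_\Q\Big\{\prod_j\psi(U(w_j))\,\Big|\,X_0\Big\}\Big|\le(C\eta^{-K-1}\rho_*/|\W|)^m .
\]
By \eqref{eq:tuples} applied to $X_0/\sqrt{1-\delta^2}$, the expected number of good $m$-tuples in $\mathcal T$ is at most $(C|\W|\Lambda^K)^m$. Since $\Omega$ depends only on $X_0$,
\[
|\E_\Q F_m1_\Omega|\le\{C(\Lambda/\eta)^K\rho_*/\eta\}^m\le(Cn^{-\omega-1})^m\le\lambda_\rho^{-m}.
\]
Lemma \ref{l:sym} now gives
\begin{equation}\label{eq:diff}
\|\tilde A_\rho(g)-\tilde A_{\rho_*}(g)\|\le C\sqrt{n/\lambda_\rho}.
\end{equation}

\smallskip
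\emph{Step 4: change of measure.} The Frobenius norm of $G$ exceeds $n$ with probability at most $e^{-n^2/4}$. Otherwise $|U(w)-X_0'w/\sqrt n|\le\Lambda/2$ for every $w$, and so
\[
\Sr_{\rho_*}\cap\W^\circ\subset\mathcal T\subset\Sr_{2\Lambda}.
\]
In that case $\tilde A_\rho=A_\rho$ for all $\rho\le\rho_*$, and regularity of $\Sr_{2\Lambda}\cap\W^\circ$ implies $\Omega$.

Fix $\rho$ and one function $g$ or $h$. Consider the event that $\Sr_{2\Lambda}\cap\W^\circ$ is $(m,n^{-7})$-regular and the asserted bound fails with constant $xC$, where $C$ comes from \eqref{eq:pos} and \eqref{eq:diff}. This event is determined by $X$. By Markov's inequality, its $\Q$-probability is at most $x^{-m}+e^{-n^2/4}$.

The true density of $X$ is at most $D^n$. On $\{\sum_i|X_i|^2\le C_Xn\}$, this is at most $C_1^n$ times the density of $X$ under $\Q$, for a constant $C_1$. On this set, the true probability that any of the events above occurs is thus at most
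\[
Cn^2(C_0C_1)^n\big(x^{-m}+e^{-n^2/4}\big).
\]
Since $m\ge c_*n/2$, this is summable for a large constant $x$. The Borel--Cantelli lemma, \eqref{eq:lln} and Lemma \ref{l:reg} complete the proof.
\end{proof}

\subsection*{A.4\quad Proofs for many acceptable assignments}

\begin{proof}[\bf Proof of Proposition \ref{prop}]
We apply the lemmas for countably many choices of constants and families, and discard the union of the null sets.

\smallskip
\emph{Second moments.} We show that, uniformly over the grid,
\begin{equation}\label{eq:op}
|A_\rho(1)-1|+\|A_\rho(ww')-(I-\Pi)\|_{\rm op}\le C\{(n/\lambda_\rho)^{1/4}+\rho\}+o(1).
\end{equation}
Take $q=2$ and the corresponding $\omega$. For $\rho\ge\rho_*$, \eqref{eq:op} follows from Lemma \ref{l:large} and the bound $|\Pi w|^2\le2\rho^2$ on $\Sr_\rho$.

For $\rho<\rho_*$, let $v$ range over a $1/4$-net of the unit sphere of $\mathbb R^n$ with at most $9^n$ points. With $t=(\lambda_\rho/n)^{1/4}$, write $(v'w)^2=tg+h$, where
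\[
g=\min\{(v'w)^2/t,1\},\qquad h=\{(v'w)^2-t\}_+ .
\]
By \eqref{eq:subg} and the Cauchy--Schwarz inequality, $h$ satisfies the hypothesis of Lemma \ref{l:thin} with $\theta_h=e^{-ct}$ and a fixed $C_0$. The norm of a symmetric matrix is at most twice the maximum of its absolute quadratic form on the net. Hence
\[
\|A_\rho(ww')-A_{\rho_*}(ww')\|_{\rm op}\le C\big(t\sqrt{n/\lambda_\rho}+e^{-ct}+n/\lambda_\rho\big)\le C(n/\lambda_\rho)^{1/4}.
\]
Lemma \ref{l:thin} with $g=1$ handles $A_\rho(1)$. Since $\rho_*\to0$, this proves \eqref{eq:op}.

\smallskip
\emph{Characteristic functions.} Let $\rho$ be any sequence of grid radii with $\rho\to0$ and $\lambda_\rho/n\to\infty$. Fix $\ell$ and $\eta>0$. For unit $y$ and even $q$ we have $\mu_q(y)\le(Cq)^{q/2}$. Choose an even $q$ with $2\ell^q(Cq)^{q/2}/q!\le\eta$, and take the corresponding $\omega$ and $\rho_*$.

If $\rho\ge\rho_*$, use Taylor's formula with remainder at most $(y'w)^q/q!$. Lemma \ref{l:large} gives
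\[
\sup_{\Pi y=0,\ |y|\le\ell}|A_\rho(e^{\ii y'w})-\E e^{\ii y'b}|\le\eta+o(1).
\]
If $\rho<\rho_*$, apply Lemma \ref{l:thin} to $\cos(v'w)$ and $\sin(v'w)$, with $v$ in an $\eta$-net of the ball of radius $\ell$ in $\mathbb R^n$. The net has at most $(1+2\ell/\eta)^n$ points. If $|y-v|\le\eta$, then by \eqref{eq:op},
\[
|A_\rho(e^{\ii y'w})-A_\rho(e^{\ii v'w})|\le\eta\{A_\rho(1)\|A_\rho(ww')\|_{\rm op}\}^{1/2}\le2\eta,
\]
and the same holds at $\rho_*$. So the supremum above is at most $5\eta+o(1)$ in both cases. As $\eta$ is arbitrary, it tends to zero.

\smallskip
\emph{From balls to ReM.} Since $S_X^2\to I_K$, we have $M(w)/|U(w)|^2\to1$ uniformly. Also $\lambda_{\sqrt a}\sim p_a|\W|$ as $a\to0$.

If $\lambda_{\sqrt a}=O(n)$ along a subsequence, the acceptance set lies in some $\Sr_\rho$ with $\rho$ in the grid and $\lambda_\rho=O(n)$. Then $N=O(n)$ along that subsequence, by \eqref{eq:op}.

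If $\lambda_{\sqrt a}/n\to\infty$, there are grid radii $\rho_\pm\sim\sqrt a$ with
\[
\Sr_{\rho_-}\subset\{M\le a\}\subset\Sr_{\rho_+}.
\]
By \eqref{eq:op}, all three sets have size $\{1+o(1)\}\lambda_{\sqrt a}$, which gives the assertions about $N$. The sums of $ww'$ over the three sets are ordered as semidefinite matrices, which gives (i). The uniform distributions on them differ by $o(1)$ in total variation, which gives (ii).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
In \eqref{eq:dec} we have $|\Delta|\le\sqrt a\to0$. By Proposition \ref{prop}(i), $\E_a(y'w)^2=1+o(1)$ uniformly, which proves (i). Under the conditions of (ii), $\max_i|y_i|\to0$, so $y'b$ converges to $\mathcal N(0,1)$ by Lindeberg's theorem. By Proposition \ref{prop}(ii), so does $y'w$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:conv}]
(i) Consider the polytope of $u\in[-1,1]^n$ orthogonal to $\mathbf 1$, to the columns of $X$ and to the given assignments. It is nonempty and is cut out of the cube by at most $n/2$ equations. A vertex therefore has at least $n/2$ entries equal to $\pm1$. Take $Y(1)=Y(0)=u$ at a vertex.

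(ii) The matrix $\E(ww')$ has trace $n$ and rank at most $N$. Its leading eigenvector is orthogonal to $\mathbf 1$ and has eigenvalue at least $n/N$. Take $Y(1)=Y(0)$ equal to this eigenvector.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:mse}]
By passing to subsequences, we may assume that $N/n\to\infty$ or $N=O(n)$. In the first case the supremum tends to $1$, by Theorem \ref{thm:main}(i).

In the second case, Theorem \ref{thm:conv}(ii) gives the lower bound. By the preceding proof of Proposition \ref{prop}, the acceptance set lies in some $\Sr_\rho$ with $\rho$ in the grid and $\lambda_\rho=O(n)$. Then \eqref{eq:op} gives $\|\E_a(ww')\|_{\rm op}=O(n/N)$, and this norm bounds the ratio for all outcomes.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:ci}]
Condition \ref{c2} implies the conditions of Theorem \ref{thm:main}(ii). For any $g\in\mathbb R^n$, the mean of $g$ in arm $z$ differs from its population mean by $\pm\sigma g'w/n_z$. By Proposition \ref{prop}(i), this difference has mean square at most $C|g|^2/n^2$.

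Let $g_i=g_{1i}g_{2i}$, where each factor is a centered potential outcome, a centered covariate, or $1$. Then
\[
|g|^2/n^2\le(\max_ig_{1i}^2/n)(|g_2|^2/n)\to0.
\]
So all first and second moments within the arms are consistent. Thus $s_z^2=S^2_{z\setminus X}+o_p(1)$, where $S^2_{z\setminus X}$ is the population residual variance of $Y(z)$. Expanding the residual variance of $u$ gives
\[
S^2_{1\setminus X}/r_1+S^2_{0\setminus X}/r_0=V_{\tau\tau}(1-R^2)+S^2_{\tau\setminus X},
\]
and the result follows.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:best}]
Order $\W$ by $M$, breaking ties at random. Generate each of the $T$ draws from a uniform variable $\xi$ on $(0,1)$ by taking the assignment of rank $\lceil\xi|\W|\rceil$. Given that the second smallest of these variables equals $x$, the smallest is uniform on $(0,x)$. By Lemma \ref{l:dens}(b), the conditional design is within $O\{1/(x|\W|)\}$ in total variation of ReM with $N=x|\W|+O(1)$.

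Now $Tx$ has a Gamma limit. If $T=o(|\W|/n)$, then $x\to0$ and $x|\W|/n\to\infty$ in probability. The corresponding threshold tends to zero, because every fixed positive threshold accepts a positive limiting fraction of $\W$. Theorem \ref{thm:main}(ii) and Corollary \ref{cor:ci} hold along every such sequence of thresholds, so they hold for the mixture over $x$.

Otherwise $Tn/|\W|\ge c$ along a subsequence. The best $\lfloor n/4\rfloor$ assignments then have total probability bounded away from zero, and Theorem \ref{thm:conv}(i) applies.
\end{proof}

\subsection*{A.5\quad Proofs for few acceptable assignments}

Assume the setting of Theorem \ref{thm:few}, with $\E X_i=0$ and $\operatorname{Cov}(X_i)=I_K$. Let $\varepsilon_i$ be the residual from the superpopulation linear projection of $u_i$ on $(1,X_i)$, scaled to have variance $1$. It depends on $n$ only through $r_1$, and is uniformly square integrable. Put $Q(w)=\varepsilon'w/\sqrt n$. Then
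\begin{equation}\label{eq:mark}
\sqrt n(\hat\tau-\tau)=\{\sqrt{V_*}+o(1)\}Q(w)+O(|U(w)|).
\end{equation}
For $B\subset\mathbb R^K$, write $\lambda^\circ(B)=|\W^\circ|(2\pi)^{-K/2}\vol(B)$. The next lemma adapts the method of Borgs et al.\ (2009) to include the outcomes.

\begin{lemma}\label{l:fact}
Fix $k$ and real $t_1,\ldots,t_k$. Let $B^{(1)},\ldots,B^{(k)}$ be deterministic Borel subsets of $B_\rho$, where $\lambda_\rho\le n^3$. Summing over tuples of distinct elements of $\W^\circ$,
\[
\E\sum\prod_{j=1}^k1\{U(w_j)\in B^{(j)}\}e^{\ii t_jQ(w_j)}=\big\{e^{-|t|^2/2}+o(1)\big\}\prod_{j=1}^k\lambda^\circ(B^{(j)})+o(1).
\]
\end{lemma}

\begin{proof}
A $k$-tuple gives each unit one of $2^k$ treatment patterns. Call the tuple \emph{typical} if the count of each pattern is within $n^{2/3}$ of its mean under independent coin tosses. By Hoeffding's inequality and \eqref{eq:mode}, the atypical fraction is at most $e^{-cn^{1/3}}$.

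\smallskip
\emph{Typical tuples.} Let $\chi(\xi,s)=\E e^{\ii\xi'X_1+\ii s\varepsilon_1}$. The complex measure $\E[e^{\ii\sum_jt_jQ(w_j)};(U(w_j))_j\in\cdot\,]$ has Fourier transform
\[
\prod_{i=1}^n\chi\Big(\sum_j\xi_jw_{ji}/\sqrt n,\ \sum_jt_jw_{ji}/\sqrt n\Big).
\]
The vector $(X_1,\varepsilon_1)$ has identity covariance, and $W'W/n\to I_k$. So the transform converges to $\exp\{-(\sum_j|\xi_j|^2+|t|^2)/2\}$, locally uniformly and uniformly over typical tuples.

For a small constant $c_0$ and all sufficiently small $|s|$, the function $\chi$ satisfies
\[
|\chi(\xi,s)|\le e^{-|\xi|^2/4}\quad(|\xi|\le c_0),\qquad|\chi(\xi,s)|\le\kappa(\xi)+|s|\le1-c\quad(|\xi|>c_0).
\]
Also $\int|\chi(\xi,s)|^2d\xi\le(2\pi)^KD$, by Plancherel's theorem. Choose $k$ patterns whose coded vectors form a basis of $\mathbb R^k$ at the limiting value of $r_1$. Each occurs at least $cn$ times. After a linear change of variables, the transform is bounded by a product of $k$ factors $|\chi(\zeta_l/\sqrt n,s_l)|^{cn}$, with $s_l\to0$. Each factor is at most $e^{-c|\zeta_l|^2}$ on $|\zeta_l|\le c_0\sqrt n$, and has integral $o(1)$ outside this ball.

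Thus the transforms converge in $L^1$, and the densities converge uniformly. Since $\rho\to0$, the typical tuples contribute the stated main term.

\smallskip
\emph{Atypical tuples.} Take a maximal linearly independent subtuple, of length $k'$. It is itself atypical. This is clear if $k'=k$. If $k'<k$, some further assignment is a linear combination of it with at least two nonzero coefficients. If all patterns occurred in the subtuple, this combination would take at least three values, which is impossible.

The span of the subtuple contains at most $2^{k'}$ elements of $\W$, because a vector in it is determined by $k'$ suitable coordinates. Its smallest singular value is at least $n^{-C}$, because $n\sigma$ times its matrix has integer entries. By Lemma \ref{l:dens}(a), the expected number of atypical tuples in $\Sr_\rho$ is at most
\[
C\sum_{k'\le k}(n^C\lambda_\rho)^{k'}e^{-cn^{1/3}}\to0.\qedhere
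\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:few}]
(i) Consider the point process
\[
\big\{\big(\lambda^\circ(B_{|U(w)|}),\,Q(w)\big):w\in\W^\circ\big\}.
\]
Apply Lemma \ref{l:fact} to spherical shells, together with L\'evy's continuity theorem. The joint factorial moments of the counts in sets of the form (bounded interval)$\times$(interval) converge to those of a Poisson process on $[0,\infty)\times\mathbb R$ with intensity Lebesgue$\,\otimes\,\mathcal N(0,1)$. So the process converges to this Poisson process, and the second coordinates of its first $J$ points become independent standard Gaussians.

The limiting first coordinates are distinct, and $M/|U|^2\to1$ uniformly. With probability tending to one, ordering by $M$ therefore gives the same first $J$ points. Now apply \eqref{eq:mark}.

(ii) If $J$ is bounded along a subsequence, the distribution has a bounded number of atoms there and cannot converge to a Gaussian. Let $J\to\infty$. By passing to subsequences, we may assume $J>n^2$ or $J\le n^2$. In the first case Theorem \ref{thm:main} applies, since $a\to0$ and Condition \ref{c2} holds almost surely.

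In the second case, fix $\eta\in(0,1)$ and choose $\rho_\pm$ with $\lambda^\circ(B_{\rho_\pm})=(1\pm\eta)J$. Lemma \ref{l:fact} with $k=1,2$ gives
\[
\frac1{(1\pm\eta)J}\sum_{w\in\Sr_{\rho_\pm}\cap\W^\circ}e^{\ii tQ(w)}\to e^{-t^2/2}\quad\text{in }L^2 .
\]
The case $t=0$, applied also with $\eta/2$, shows that the acceptance set lies between $\Sr_{\rho_-}$ and $\Sr_{\rho_+}$ with probability tending to one. Let $\eta\to0$, and use \eqref{eq:mark} and $Q(-w)=-Q(w)$.

(iii) By (i), (ii) and a subsequence argument, $\sqrt n(\hat\tau-\tau)$ converges unconditionally to $\mathcal N(0,V_*)$. It remains to show that $\hat V\ge V_*-o_p(1)$. For $J>n^2$ this is Corollary \ref{cor:ci}.

For $J\le n^2$, the acceptance set lies in $\Sr_\rho$ with $\lambda_\rho=n^3$, with probability tending to one. Let $g_i$ be a fixed bounded function of the data of unit $i$. Apply Hoeffding's inequality to units $2,\ldots,n$, and then use the density of $X_1$. For every $\eta>0$ this gives
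\[
P(|g'w|>\eta n,\ w\in\Sr_\rho)\le Ce^{-cn}n^{K/2}\vol(B_\rho).
\]
Summing over $w$ shows that $\max_{w\in\Sr_\rho}|g'w|/n\to0$ in probability. Truncation and the law of large numbers extend this to integrable $g$. Hence all first and second moments within the arms are consistent, and the proof of Corollary \ref{cor:ci} applies.
\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Banerjee, A., Chassang, S., Montero, S. and Snowberg, E. (2020). A theory of experimenters: robustness, randomization, and balance. \emph{Amer. Econ. Rev.} 110, 1206--1230.

Bertsimas, D., Johnson, M. and Kallus, N. (2015). The power of optimization over randomization in designing experiments involving small samples. \emph{Oper. Res.} 63, 868--876.

Borgs, C., Chayes, J., Mertens, S. and Nair, C. (2009). Proof of the local REM conjecture for number partitioning I: constant energy scales. \emph{Random Structures Algorithms} 34, 217--240.

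Borgs, C., Chayes, J. and Pittel, B. (2001). Phase transition and finite-size scaling for the integer partitioning problem. \emph{Random Structures Algorithms} 19, 247--288.

Bovier, A. and Kurkova, I. (2006). Local energy statistics in disordered systems: a proof of the local REM conjecture. \emph{Comm. Math. Phys.} 263, 513--533.

Efron, B. (1971). Forcing a sequential experiment to be balanced. \emph{Biometrika} 58, 403--417.

Erd\H{o}s, P. and R\'enyi, A. (1959). On the central limit theorem for samples from a finite population. \emph{Publ. Math. Inst. Hungar. Acad. Sci.} 4, 49--61.

Fisher, R. A. (1926). The arrangement of field experiments. \emph{J. Ministry Agric. Great Britain} 33, 503--513.

Gopalan, P. and Yehudayoff, A. (2014). Inequalities and tail bounds for elementary symmetric polynomial with applications. arXiv:1402.3543.

Harshaw, C., S\"avje, F., Spielman, D. A. and Zhang, P. (2024). Balancing covariates in randomized experiments with the Gram--Schmidt walk design. \emph{J. Amer. Statist. Assoc.} 119, 2934--2946.

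Joag-Dev, K. and Proschan, F. (1983). Negative association of random variables with applications. \emph{Ann. Statist.} 11, 286--295.

Johansson, P., Rubin, D. B. and Schultzberg, M. (2021). On optimal rerandomization designs. \emph{J. R. Stat. Soc. B} 83, 395--403.

Kallus, N. (2018). Optimal a priori balance in the design of controlled experiments. \emph{J. R. Stat. Soc. B} 80, 85--112.

Kapelner, A., Krieger, A. M., Sklar, M., Shalit, U. and Azriel, D. (2021). Harmonizing optimized designs with classic randomization in experiments. \emph{Amer. Statist.} 75, 195--206.

Kasy, M. (2016). Why experimenters might not always want to randomize, and what they could do instead. \emph{Political Analysis} 24, 324--338.

Li, X., Ding, P. and Rubin, D. B. (2018). Asymptotic theory of rerandomization in treatment-control experiments. \emph{Proc. Natl. Acad. Sci. USA} 115, 9157--9162. arXiv:1604.00698.

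Lin, W. (2013). Agnostic notes on regression adjustments to experimental data: reexamining Freedman's critique. \emph{Ann. Appl. Stat.} 7, 295--318.

Morgan, K. L. and Rubin, D. B. (2012). Rerandomization to improve covariate balance in experiments. \emph{Ann. Statist.} 40, 1263--1282.

Odlyzko, A. M. (1988). On subspaces spanned by random selections of $\pm1$ vectors. \emph{J. Combin. Theory A} 47, 124--133.

Pisier, G. (2000). An inequality for $p$-orthogonal sums in non-commutative $L_p$. \emph{Illinois J. Math.} 44, 901--923.

Rogozin, B. A. (1961). An estimate for concentration functions. \emph{Theory Probab. Appl.} 6, 94--97.

Rudelson, M. and Vershynin, R. (2008). The Littlewood--Offord problem and invertibility of random matrices. \emph{Adv. Math.} 218, 600--633.

Schmidt, J. P., Siegel, A. and Srinivasan, A. (1995). Chernoff--Hoeffding bounds for applications with limited independence. \emph{SIAM J. Discrete Math.} 8, 223--250.

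Student (1938). Comparison between balanced and random arrangements of field plots. \emph{Biometrika} 29, 363--378.

Turner, P., Meka, R. and Rigollet, P. (2020). Balancing Gaussian vectors in high dimension. \emph{Proceedings of the 33rd Conference on Learning Theory}.

Wang, Y. and Li, X. (2022). Rerandomization with diminishing covariate imbalance and diverging number of covariates. \emph{Ann. Statist.} 50, 3439--3465.

Wang, Y. and Li, X. (2023). Asymptotic theory of the best-choice rerandomization using the Mahalanobis distance. arXiv:2312.02513.

\endgroup
\end{document}
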